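\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\calB}{{\mathcal{B}}}
\newcommand{\calF}{{\mathcal{F}}}
\newcommand{\nnn}{\underline{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Projections as limits of homeomorphisms]{Projections between permutohedron, cyclohedron, and associahedron as limits of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lambrechts, Turchin, and Voli\'c showed that the projections from the permutohedron to the cyclohedron and to the associahedron, and from the cyclohedron to the associahedron, have contractible point preimages. This holds whether the projections are defined through face posets or through compactified configuration spaces. We prove all of these statements by one short argument: shrinking a Minkowski summand exhibits each preimage as a retract of a convex polytope. The same argument gives the cofinality of the maps of face posets.
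\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A sequence $0<t_1<\ldots<t_n<1$ can be read as a configuration on a segment or on a pointed circle. Recording the relative rates at which points collide compactifies the space of such sequences to the associahedron $Assoc_n$ in the first reading, and to the cyclohedron $Cycl_n$ in the second. If collisions at different places are also compared, both readings give the permutohedron $Perm_n$. Lambrechts, Turchin, and Voli\'c~\cite{LTV} studied the resulting projections
$$
Perm_n\stackrel{\pi'_n}{\longrightarrow}Cycl_n\stackrel{\pi_n}{\longrightarrow}Assoc_n,
\qquad \pi''_n=\pi_n\circ\pi'_n,
$$
and the corresponding maps $\Pi'_n$, $\Pi_n$, $\Pi''_n$ of face posets. The realizations of the latter are a second set of projections between the same polytopes, in general different from the first.

We give a new proof of the five main theorems of~\cite{LTV}. Theorems 1 and~3 of that paper together say the following (see Section~\ref{s3}).

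\begin{theorem}\label{t1}
All point preimages of $|\Pi_n|$, $|\Pi'_n|$, and $|\Pi''_n|$ are contractible.
\end{theorem}

Its Theorems 2 and~4 concern the compactifications (see Section~\ref{s5}).

\begin{theorem}\label{t2}
All point preimages of $\pi_n$, $\pi'_n$, and $\pi''_n$ are contractible.
\end{theorem}

Its Theorem 5 is the statement used in manifold calculus (see Section~\ref{s6}).

\begin{theorem}\label{t3}
Each of $\Pi_n$, $\Pi'_n$, and $\Pi''_n$ is a left cofinal functor.
\end{theorem}

The proofs in~\cite{LTV} work out a cell structure on the preimages, separately for each kind of projection. They then contract the resulting complexes by induction, with the help of the theorem that cell-like maps are homotopy equivalences.

Our proof does not require knowing what the preimages look like. In all six cases the target is a convex polytope $Q$, and the projection $f$ is the limit of homeomorphisms $f+\eps g$ onto Minkowski sums $Q+\eps R$, where $g$ takes values in a convex polytope~$R$. Consequently
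$$
f^{-1}(y)=\bigcap_{\eps>0}\,(f+\eps g)^{-1}(y+\eps R)
$$
is a decreasing intersection of copies of $R$. Being a neighborhood retract, it is a retract of one of these copies, and so it is contractible. This is Proposition~\ref{p_main}. The rest of the paper checks that the projections of~\cite{LTV} have this form. No result of~\cite{LTV} is used. We do not revisit the cell structures found there, or the compactifications for general manifolds.

The descriptions of the polytopes that we need are known, and we include proofs for completeness. Leveled trees come from Tonks~\cite{Tonks}, tubings from Carr and Devadoss~\cite{CD}, and the sums of simplices from Postnikov~\cite{Post} and Feichtner and Sturmfels~\cite{FeSt}. Forcey and Springfield~\cite{FoSp} expressed the poset maps through tubings. Lemma~\ref{l_moment} is a weighted form of Birch's theorem on the moment map, with the usual entropy proof; see~\cite[\S4.2]{Fulton} and, for products of simplices, \cite{Matus} and~\cite[Theorem~4.3]{Morton}. Ma'u~\cite{Mau} used gap coordinates and the moment map to identify similar compactifications with graph associahedra.

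The deformation $Q+\eps R$ is also standard~\cite{PRW}, and the link between limits of homeomorphisms and decreasing intersections of cells is classical~\cite{Finney}. Our contribution is to apply these two ideas to the projections above. For other uses of moment maps in the topology of toric morphisms see~\cite{NO}, and for a related cofinality theorem about layered trees see~\cite{HM}.

\section{Categories of faces}\label{s2}

\subsection{Sums of simplices}\label{ss21}

Let $E=\{1,\ldots,n+1\}$. For nonempty $I\subset E$, let $\Delta_I\subset\R^E$ be the convex hull of the basis vectors indexed by $I$. Given a family $\calB$ of nonempty subsets of $E$ and positive weights $w=(w_I)_{I\in\calB}$, put
$$
D(\calB)=\prod_{I\in\calB}\Delta_I,\qquad
h_w(x)=\sum_{I\in\calB}w_Ix_I,\qquad
P_w(\calB)=h_w(D(\calB))=\sum_{I\in\calB}w_I\Delta_I.
$$
We drop the subscript $w$ when all weights equal $1$. For $v\in\R^E$, let $I^v$ be the set of elements of $I$ at which $v|_I$ is smallest.

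\begin{definition}
Let $\calF(\calB)$ be the set of tuples $(I^v)_{I\in\calB}$, $v\in\R^E$, ordered by reverse inclusion in each component. Let $b\colon|\calF(\calB)|\to D(\calB)$ be the map, affine on simplices, that sends the vertex $(I^v)_I$ to the tuple $b(v)$ of barycenters of the simplices $\Delta_{I^v}$.
\end{definition}

\begin{lemma}\label{l_bary}
For all positive weights, $\calF(\calB)$ is the poset of nonempty faces of $P_w(\calB)$ under reverse inclusion, and $h_w\circ b\colon|\calF(\calB)|\to P_w(\calB)$ is a homeomorphism. It takes $|\{S: S\geq T\}|$ onto the face $T$.
\end{lemma}

\begin{proof}
Let $G_v$ be the face on which $\langle v,\cdot\rangle$ is smallest. We have $h_w(x)\in G_v$ if and only if $x_I\in\Delta_{I^v}$ for all $I$. Hence the three conditions
$$
h_w(b(v))\in G_{v'},\qquad I^v\subset I^{v'}\text{ for all }I\in\calB,\qquad G_v\subset G_{v'}
$$
are equivalent. This identifies the face poset and shows that $h_w(b(v))$ lies in the relative interior of $G_v$. So $h_w\circ b$ is the barycentric subdivision of $P_w(\calB)$ with these interior points as centers.
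\end{proof}

\subsection{Tubings}\label{ss22}

Let $\Gamma$ be a connected graph with vertex set $E$. A {\it tube} is a nonempty subset of $E$ inducing a connected subgraph. A {\it tubing} is a set of tubes, $E$ among them, any two of which are nested or have disconnected union. For $v\in\R^E$, the connected components of all the sets $\{v\geq c\}$, $c\in\R$, form a tubing $N(v)$.

\begin{lemma}\label{l_tubings}
Let $\calB$ be the family of all tubes. Then $N(v)\leftrightarrow(I^v)_{I\in\calB}$ is an isomorphism between the poset of tubings under inclusion and $\calF(\calB)$.
\end{lemma}

\begin{proof}
Any tubing equals $N(v)$, where $v_i$ counts its members containing $i$. It remains to show that $N(v')\subset N(v)$ if and only if $I^v\subset I^{v'}$ for all tubes~$I$.

Suppose $N(v')\subset N(v)$ and $i\in I^v$. The component $J$ of $i$ in $\{v'\geq v'_i\}$ is also a component of some $\{v\geq c\}$, with $c\leq v_i$. The latter set contains the tube $I$. So $I\subset J$, which gives $i\in I^{v'}$.

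For the converse, let $J\in N(v')$ and let $k\notin J$ be adjacent to $J$. Then $(J\cup\{k\})^v\subset(J\cup\{k\})^{v'}=\{k\}$, so $v_k<\min_Jv$. Thus $J$ is a component of $\{v\geq\min_Jv\}$.
\end{proof}

We use three graphs: the path $1,2,\ldots,n+1$, the cycle obtained by joining its ends, and the complete graph. (For $n\leq1$ they coincide.) Write
$$
\calB_a\subset\calB_c\subset\calB_p
$$
for their families of tubes, and $N_a(v)$, $N_c(v)$, $N_p(v)$ for the tubings defined by~$v$.

\subsection{Functors $\Pi_n$, $\Pi'_n$, $\Pi''_n$}\label{ss23}

We recall the definitions from~\cite{LTV}. The poset $\Psi([n+1])$ consists of rooted {\it trees} in a half-plane with leaves $0,\ldots,n+1$ in linear order. The poset $\Phi(\nnn)$ consists of {\it fans}, which are rooted trees in the plane with leaves $0,\ldots,n$ in cyclic order. Both are taken up to isotopy. Each {\it node} (non-leaf vertex) has at least two outgoing edges, except that the root of a fan may have just one. We write $T\geq T'$, or $T\to T'$, if $T'$ results from contracting non-leaf edges of $T$.

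The functor $\Pi_n\colon\Phi(\nnn)\to\Psi([n+1])$ cuts the plane along the path from the root to the leaf $0$, and from there to infinity. This doubles the path, splits the leaf $0$ into $0$ and $n+1$, and may create bivalent non-root vertices, which are erased.

A {\it leveling} of a tree or fan is a surjection from its nodes to some $\{1,\ldots,k\}$ that strictly increases away from the root. Morphisms merge consecutive levels and contract the edges that end up within one level. Cutting identifies leveled fans with leveled trees, as we will see in the next proof. The functors $\Pi'_n$ and $\Pi''_n$ take the underlying fan and the underlying tree.

\begin{lemma}\label{l_posets}
The posets of trees, of fans, and of leveled trees (or leveled fans) are isomorphic to $\calF(\calB_a)$, $\calF(\calB_c)$, and $\calF(\calB_p)$. Under these isomorphisms $\Pi_n$, $\Pi'_n$, $\Pi''_n$ forget components of $(I^v)_I$.
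\end{lemma}

\begin{proof}
Think of $i\in E$ as the gap between the leaves $i-1$ and $i$, or as the walk from one to the other along the outline of the tree. (In a fan, leaf $n+1$ means leaf $0$.) To each node assign the set of gaps whose walks stay in the subtree growing from that node. This is the usual encoding of trees by bracketings, each bracket being recorded by the gaps it encloses. It identifies trees with tubings of the path and fans with tubings of the cycle. Contracting an edge deletes a tube.

Given a leveling, let $v_i$ be the lowest level met by the $i$th walk. This is the level of the smallest tube of the tubing containing $i$. The components of $\{v\geq c\}$ are the maximal tubes of level at least $c$. So the underlying tree or fan is $N_a(v)$ or $N_c(v)$, and its tube $J$ has level $\min_Jv$. Conversely, these formulas turn any surjection $v\colon E\to\{1,\ldots,k\}$ into a leveled tree or fan. Such a surjection is equivalent to the chain $N_p(v)$, and merging levels deletes members of this chain. Finally, cutting a leveled fan does not change $v$.

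The three functors are therefore the maps in $N_p(v)\mapsto N_c(v)\mapsto N_a(v)$ and their composite. Now apply Lemma~\ref{l_tubings}.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s3}

We use two standard facts. Semialgebraic sets are stable under finite unions and intersections, closures, and images by rational maps defined on them~\cite[\S2.2]{BCR}. A compact semialgebraic subset of $\R^N$ is homeomorphic to a finite simplicial complex~\cite[Theorem~9.2.1]{BCR}, and hence is a retract of one of its neighborhoods~\cite[Theorem~A.7]{Hatcher}. For Theorems~\ref{t1} and~\ref{t3} the sets involved are just finite unions of convex polytopes.

\begin{prop}\label{p_main}
Let $Q,R\subset\R^d$ be nonempty convex polytopes, let $Z\subset\R^N$ be compact and semialgebraic, and let $f\colon Z\to Q$ and $g\colon Z\to R$ be restrictions of linear maps. Suppose that
$$
f+\eps g\colon Z\longrightarrow Q+\eps R
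$$
is a homeomorphism for every $\eps>0$. Then $f^{-1}(K)$ is contractible for every nonempty convex polytope $K\subset Q$, in particular for every point.
\end{prop}

\begin{proof}
Put $F=f^{-1}(K)$ and
$$
C_\eps=(f+\eps g)^{-1}(K+\eps R).
$$
The set $C_\eps$ contains $F$ and is homeomorphic to the convex polytope $K+\eps R$. For $\delta>0$ we have $C_\eps\subset C_{\eps+\delta}$, because $\eps R+\delta R=(\eps+\delta)R$. On $C_\eps$ the values of $f$ are within $\eps\diam R$ of $K$, so $\bigcap_\eps C_\eps=F$.

By compactness, $F$ is nonempty and each of its neighborhoods contains some $C_\eps$. Since $F$ is compact and semialgebraic, one of these neighborhoods retracts onto $F$. Thus $F$ is a retract of a contractible space $C_\eps$, and is itself contractible.
\end{proof}

For two families $\calB\subset\calB'$ we will always take
\begin{equation}\label{eq_fg}
Q=P(\calB),\qquad R=P(\calB'\setminus\calB),\qquad
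f(x)=\sum_{I\in\calB}x_I,\qquad g(x)=\sum_{I\in\calB'\setminus\calB}x_I,
\end{equation}
where $x\in D(\calB')$ and an empty sum is zero. Then $f+\eps g=h_w$ and $Q+\eps R=P_w(\calB')$, for the weights equal to $1$ on $\calB$ and to $\eps$ elsewhere.

\begin{proof}[Proof of Theorem~\ref{t1}]
By Lemma~\ref{l_posets}, each functor is the forgetful map $\Pi\colon\calF(\calB')\to\calF(\calB)$ for some $\calB\subset\calB'$. By Lemma~\ref{l_bary}, $b$ identifies $|\calF(\calB')|$ with a set $Z\subset D(\calB')$ to which Proposition~\ref{p_main} applies, and $h\circ b$ identifies $|\calF(\calB)|$ with $Q$. Under these identifications $|\Pi|=f$, since the two maps are affine on simplices and agree on vertices. So the preimage under $|\Pi|$ of any nonempty convex polytope in $Q$ is contractible.
\end{proof}

\section{Compactifications of configuration spaces}\label{s4}

Consider configurations $0=t_0<t_1<\ldots<t_n<t_{n+1}=1$, and put $z_k=\exp(2\pi\sqrt{-1}\,t_k)$ for $0\leq k\leq n$. Each compactification in~\cite{LTV} is the closure of the image of this space under a list of functions. Ratios take values in $[0,+\infty]$.
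\begin{itemize}
\item For $Assoc_n$, the list consists of $(t_j-t_i)/(t_k-t_i)$, $i<j<k$.
\item For $Cycl_n$, it consists of the points $z_i$, the directions $(z_j-z_i)/|z_j-z_i|$, and the ratios $|z_i-z_j|/|z_i-z_k|$, with distinct indices.
\item For $Perm_n$, either add $(t_j-t_i)/(t_\ell-t_k)$, $i<j<k<\ell$, to the first list, or add $|z_i-z_j|/|z_k-z_\ell|$, with distinct indices, to the second.
\end{itemize}
The projections $\pi_n$, $\pi'_n$, $\pi''_n$ are the continuous extensions of the identity of the configuration space.

We change coordinates to the gap lengths $u_i=t_i-t_{i-1}$, $i\in E$.

\begin{definition}
For $u\in\R^E_{>0}$, put $u_I=\sum_{i\in I}u_i$ and $m_I(u)=(u_i/u_I)_{i\in I}\in\Delta_I$. Let $X(\calB)\subset D(\calB)$ be the closure of the image of $m=(m_I)_{I\in\calB}$.
\end{definition}

The set $X(\calB)$ is compact and semialgebraic. Since $m$ is invariant under scaling, we may assume $u_E=1$, so that $u$ comes from a configuration.

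\begin{lemma}\label{l_compact}
The identity of the configuration space extends to homeomorphisms $Assoc_n\cong X(\calB_a)$, $Cycl_n\cong X(\calB_c)$, and, for either definition, $Perm_n\cong X(\calB_p)$. Hence $\pi_n$, $\pi'_n$, $\pi''_n$ forget components of $(x_I)_I$.
\end{lemma}

\begin{proof}
It is enough to show that the same sequences of configurations converge on both sides. Indeed, interleaving two sequences then shows that their limits agree on one side exactly when they agree on the other. So the closure of the diagonal is the graph of a bijection, and by compactness this bijection is a homeomorphism.

The direction from $z_i$ to $z_j$, $i<j$, is $\exp(\pi\sqrt{-1}\,(t_i+t_j+\frac12))$. Convergence in any of our spaces thus forces all $t_j$ to converge: use the direction from $z_0$ to $z_j$, the ratio $(t_j-t_0)/(t_{n+1}-t_0)$, or $m_E$. Assume therefore that the $t_j$ converge. Then so do the points $z_j$ and the directions. A ratio of convergent positive quantities converges in $[0,+\infty]$ whenever one of the two has a nonzero limit.

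Call $I\subset E$ {\it short} if $u_I\to0$. The distance between two points tends to zero exactly when they are the ends of a short tube $I$ of the path or cycle. This distance is $u_I$ on the segment, and $2\sin\pi u_I\sim2\pi u_I$ on the circle. Hence:
\begin{enumerate}
\item[(a)] Convergence in $Assoc_n$ or $Cycl_n$ is equivalent to convergence of $u_I/u_J$ for all short tubes $I,J$ with a common end. (On the segment, the listed ratio for three points continuously determines their other distance ratios.)
\item[(b)] Convergence in either version of $Perm_n$ implies convergence of all $u_i/u_j$, and follows from convergence of all $u_I/u_J$.
\end{enumerate}

If $m_{I\cup J}$ converges, then so does $u_I/u_J$, because $u_I/u_{I\cup J}$ and $u_J/u_{I\cup J}$ converge and have sum at least $1$. The union of two tubes with a common end is a tube. So convergence in $X(\calB)$ implies convergence in the corresponding compactification.

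Conversely, $m_J$ converges automatically if $J$ is not short. If $J$ is a short tube of the path or cycle, the partial sums of the coordinates of $m_J$, taken along $J$, are among the ratios in~(a). For $Perm_n$, use (b) and $u_i/u_J=1/\sum_{j\in J}(u_j/u_i)$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s5}

The following lemma takes the place of Lemma~\ref{l_bary}.

\begin{lemma}\label{l_moment}
For all positive weights, $h_w\colon X(\calB)\to P_w(\calB)$ is a homeomorphism.
\end{lemma}

\begin{proof}
Write $D=D(\calB)$ and $P=P_w(\calB)$. With $0\log0=0$, the function
$$
H(x)=\sum_{I\in\calB}w_I\sum_{i\in I}x_{I,i}\log x_{I,i}
$$
is continuous and strictly convex on $D$. It has a unique minimum point $\sigma(p)$ on each slice $D\cap h_w^{-1}(p)$, $p\in P$. As $h_w\circ\sigma$ is the identity, it suffices to show that $\sigma$ is continuous with image $X(\calB)$.

Let $p_k\to p$. Near $p$ the polytope $P$ is a cone with apex $p$, so we can write $p_k=(1-\lambda_k)p+\lambda_kq_k$ with $q_k\in P$, $\lambda_k\in[0,1]$, and $\lambda_k\to0$. Comparison with $(1-\lambda_k)\sigma(p)+\lambda_k\sigma(q_k)$ gives
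$$
H(\sigma(p_k))\leq(1-\lambda_k)H(\sigma(p))+\lambda_k\max_DH.
$$
Every limit point of $\sigma(p_k)$ thus minimizes $H$ on the slice over $p$, and equals $\sigma(p)$. So $\sigma$ is continuous.

Let $D^\circ\subset D$ be the dense set where $x_{I,i}>0$ for all $i\in I\in\calB$. By Lagrange multipliers and convexity, $x\in D^\circ$ minimizes $H$ on its slice if and only if
$$
w_I(1+\log x_{I,i})=w_Iv_i+c_I\qquad(i\in I\in\calB)
$$
for some real numbers $v_i$, $c_I$. This says that $x=m(u)$ with $u_i=e^{v_i}$. Moreover, if a slice contains a point of $D^\circ$, then its minimum lies in $D^\circ$, since from outside $D^\circ$ the derivative of $H$ toward that point is $-\infty$. Hence $\sigma(h_w(D^\circ))$ is the image of $m$. Taking closures gives $\sigma(P)=X(\calB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By Lemma~\ref{l_compact}, each projection is the forgetful map $X(\calB')\to X(\calB)$ for some $\calB\subset\calB'$. By Lemma~\ref{l_moment}, $h$ identifies its target with $Q$, and the projection becomes the map $f$ of~\eqref{eq_fg}. By the same lemma, Proposition~\ref{p_main} applies to $Z=X(\calB')$.
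\end{proof}

\begin{remark}
The sets $C_\eps$ are disks, but their intersection need not be. Here is the example of~\cite{LTV} in gap coordinates. Take the vertex of $Assoc_4$ at which $u_1\ll u_2\ll u_3\gg u_4\gg u_5$. A point of its preimage under $\pi_4$ is determined by the limits $\alpha,\beta,\gamma,\delta\in[0,+\infty]$ of $u_1/u_4$, $u_5/u_2$, $u_2/u_4$, $u_1/u_5$. If $\alpha=\beta=0$, then $(\gamma,\delta)$ is arbitrary. Any $\alpha>0$ is possible and forces $(\beta,\gamma,\delta)=(0,\infty,\infty)$. Any $\beta>0$ is possible and forces $\alpha=\gamma=\delta=0$. We get a square with a segment attached at each of two opposite corners.
\end{remark}

\section{Applications}\label{s6}

\subsection{Cofinality}

A functor $\Pi$ is {\it left cofinal} when every comma category $\Pi\downarrow T$ has contractible realization. For our posets, $\Pi\downarrow T=\{S:\Pi(S)\geq T\}$.

\begin{proof}[Proof of Theorem~\ref{t3}]
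By Lemma~\ref{l_bary}, $|\Pi\downarrow T|$ is the preimage under $|\Pi|$ of the face $T$ of $Q$. A face is a convex polytope, so this preimage was shown to be contractible in the proof of Theorem~\ref{t1}.
\end{proof}

\subsection{Other graphs}

Apart from the appeals to Lemmas~\ref{l_posets} and~\ref{l_compact}, the three proofs use nothing about the families $\calB\subset\calB'$. The theorems therefore hold for all the forgetful maps $\calF(\calB')\to\calF(\calB)$ and $X(\calB')\to X(\calB)$. By Lemma~\ref{l_tubings}, this includes the projection of~\cite{FoSp} from the graph associahedron of any connected graph to that of a connected spanning subgraph.

\end{document}
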